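\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regularized scalar conservation laws: a short proof]
{A short proof of the convergence of a Hamiltonian regularization of scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guelmame proved that a Hamiltonian regularization of uniformly convex scalar conservation laws has global dissipative solutions, and that they converge to the entropy solution as the length scale $\ell$ goes to zero. We give a short, self-contained proof of both statements. The solutions are obtained from Schauder's theorem and a piecewise linear $2\times2$ system along the characteristics, with no approximated equation and no Young measures. The limit $\ell\to0$ is obtained by truncating the slope at a height of order $1/\ell$. This argument applies to every weak solution satisfying the Oleinik inequality, and it recovers the convergence rate of Guelmame and Houamed.
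\end{abstract}

\medskip
{\bf AMS Classification:} 35L65; 35L67; 35Q35.

\medskip
{\bf Key words:} Scalar conservation laws; regularization; dissipative solutions; characteristics; Oleinik inequality.

\tableofcontents

\section{Introduction}

Solutions of the scalar conservation law
\begin{equation}\label{SCL}
u_t+f(u)_x=0
\end{equation}
with a uniformly convex flux form shocks in finite time. Motivated by a shallow-water model of Clamond and Dutykh \cite{CD}, Guelmame, Junca, Clamond and Pego \cite{GJCP} studied a regularization of the Burgers equation that adds neither diffusion nor dispersion. Guelmame \cite{G} extended it to general fluxes, in the form
\begin{equation}\label{rSCL}
u_t+f(u)_x=\ell^2\left[u_{xxt}+f'(u)\,u_{xxx}+2f''(u)\,u_xu_{xx}+\half f'''(u)\,u_x^3\right].
\end{equation}
The main result of \cite{G} is that \eqref{rSCL} has global dissipative solutions in $H^1$, and that they converge to the entropy solution of \eqref{SCL} as $\ell\to0$. For the closely related Camassa--Holm equation, such a convergence can fail \cite{G26}.

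Two methods have been used to construct these solutions. In \cite{G}, the equation is approximated by a cut-off, and the strong convergence of the slopes is proved with Young measures and a transport inequality for the defect, in the spirit of Xin and Zhang \cite{XZ}. In \cite{GJCP}, the Burgers flux is treated by the method of Bressan and Constantin \cite{BCa,BCb} (see also \cite{HR}), which leads to an ODE in a Banach space with a discontinuous right-hand side. In the limit $\ell\to0$, the difficulty is to show that the non-local flux $\ell^2P$, defined in \eqref{rB} below, disappears. This is done locally in \cite{G}, by a chain of four estimates on the approximated equation. Guelmame and Houamed \cite{GH} then showed, by a bootstrap on a viscous approximation, that $\ell^2P$ is of order $\ell$ in $L^1$. They deduced the rate $\ell^{1/(2p)}$ in $L^p$ for vanishing viscosity solutions.

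In this paper, each of the two parts is reduced to one observation.
\begin{itemize}
\item Write the Jacobian of the characteristics as $a_+^2$, where $a_+=\max(a,0)$, and the slope as $b/a$. The dissipative dynamics becomes $a_t=\half f''(u)\,b$, $b_t=-Pa_+$. This system is Lipschitz in $(a,b)$, and $a$ vanishes at most once. Thus the loss of energy depends continuously on the coefficients, and Schauder's theorem gives a solution directly.
\item The equation for $\max(u_x,-\kappa)$ bounds the integral of $P$ over $\{u_x>-\kappa\}$ by $\mathcal O(1+\kappa)$. Since $P$ is an average at the scale $\ell$, this set carries at least half of the mass of $P$ for a suitable $\kappa$ of order $1/\ell$. Hence $\ell^2P=\mathcal O(\ell)$ in $L^1$.
\end{itemize}

Several ingredients come from earlier work. The square root of the Jacobian was used by Lenells \cite{Len} and Lee \cite{Lee} to construct periodic \emph{conservative} solutions of the Hunter--Saxton and Camassa--Holm equations. The unknowns of \cite{BCa} are essentially polar coordinates for $(a,b)$. Discarding the energy of a characteristic when it breaks is the rule of \cite{BCb}, and the kernel bound \eqref{kernel} is modelled on \cite{BCa}. Lemma \ref{lem:trunc} is a renormalization in the sense of DiPerna and Lions \cite{DL}, and other truncations of the slope appear in \cite{XZ,G}. The control of the total variation by the Oleinik inequality is due to \cite{GJCP,G}. The final step, an $L^1$ estimate of a primitive followed by an interpolation, follows \cite{GH} and goes back to Tadmor \cite{T}. To our knowledge, the fixed point argument and the proof of Lemma \ref{lem:P} are new. No result of the papers just mentioned is assumed.

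Section \ref{sec:form} introduces the variables, and Section \ref{sec:mr} contains the statements. The system along the characteristics is solved in Section \ref{sec:fp}, and it is turned into a global dissipative solution in Section \ref{sec:ex}. Section \ref{sec:zero} treats the limit $\ell\to0$. The classical results we rely on are stated in Appendix \ref{app}.

\section{Non-local and Lagrangian formulations}\label{sec:form}

After inverting $1-\ell^2\partial_x^2$, the equation \eqref{rSCL} reads
\begin{equation}\label{rB}
u_t+\left[f(u)+\ell^2P\right]_x=0,\qquad
P\eqdef\half\,\mathfrak G\ast\left\{f''(u)\,u_x^2\right\},\qquad
\mathfrak G\eqdef\frac{1}{2\ell}\,e^{-|\cdot|/\ell}.
\end{equation}
If $u(t,\cdot)\in H^1(\R)$ and $f''\geqslant0$, then $\|P\|_{L^1}=\half\int f''(u)u_x^2\ud x$, and
\begin{equation}\label{Pfacts}
P-\ell^2P_{xx}=\half f''(u)\,u_x^2,\qquad
\ell\,|P_x|\leqslant P\leqslant\frac1{2\ell}\,\|P\|_{L^1}.
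\end{equation}

The following computation for smooth solutions only serves to explain our choice of unknowns. Let $y(t,\xi)$ be the characteristic defined by $y_t=f'(u(t,y))$ and $y(0,\xi)=\xi$. Along it, $u$ has the derivative $-\ell^2P_x$, and $q=u_x$ solves the Riccati equation $\dot q=-\half f''(u)q^2-P$. Therefore $a=\sqrt{y_\xi}$ and $b=aq$ solve the linear system
\[
a_t=\half f''(u)\,b,\qquad b_t=-P\,a.
\]
The slope blows up when $a$ reaches zero. To go beyond that time, we replace $Pa$ by $Pa_+$, and we count the energy $b^2$ only where $a>0$.

\section{Main results}\label{sec:mr}

We use the notion of dissipative solution of \cite{G}. Let $K'(u)=uf'(u)$ with $K(0)=0$.

\begin{definition}
A \emph{weak solution} with datum $u_0\in H^1(\R)$ is a function $u\in L^\infty(\R^+,H^1)\cap\mathrm{Lip}(\R^+,L^2)$ such that $u(0,\cdot)=u_0$ and \eqref{rB} holds in $L^2$ for almost every $t$. It is \emph{dissipative} if $t\mapsto u(t,\cdot)$ is right continuous in $H^1$ at every $t\geqslant0$ and, in the sense of distributions,
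\begin{equation}\label{Ene}
\left[\half u^2+\half\ell^2u_x^2\right]_t+\left[K(u)+\half\ell^2f'(u)\,u_x^2+\ell^2uP\right]_x\leqslant0.
\end{equation}
\end{definition}

Note that a weak solution is bounded, belongs to $H^1$ at every time, and is weakly continuous in time with values in $H^1$.

\begin{thm}\label{thm:ex}
Assume that $f\in C^2(\R)$ and $f''\geqslant c>0$. For any $\ell>0$ and $u_0\in H^1(\R)$, the equation \eqref{rB} has a dissipative solution $u^\ell\in C([0,\infty)\times\R)$ with the following properties.
\begin{itemize}
\item For every $\alpha\in[0,1)$, both $u^\ell_t$ and $u^\ell_x$ belong to $L^{2+\alpha}_{loc}([0,\infty)\times\R)$.
\item If $u_0'\leqslant M$ a.e., with $M\in(0,\infty]$, then the Oleinik inequality holds:
\begin{equation}\label{Ol}
u^\ell_x(t,x)\leqslant\frac1{ct/2+1/M}\qquad\text{a.e. in }(0,\infty)\times\R.
\end{equation}
\end{itemize}
If in addition $f''\leqslant C$, $u_0'\in L^1(\R)$ and $M<\infty$, then for all $t\geqslant0$
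\begin{equation}\label{TV}
\|u^\ell(t)\|_{L^\infty}\leqslant\|u^\ell_x(t)\|_{L^1}\leqslant\|u_0'\|_{L^1}\,(1+cMt/2)^{C/c}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:0}
Assume that $f\in C^2(\R)$ and $0<c\leqslant f''\leqslant C$. Let $u_0\in H^1(\R)$ satisfy $u_0'\in L^1(\R)$ and $u_0'\leqslant M$ with $M\in(0,\infty)$. For each $\ell\in(0,1]$, let $u^\ell$ be any weak solution of \eqref{rB} with datum $u_0$ that satisfies \eqref{Ol}. Then $u^\ell$ converges, as $\ell\to0$, to the entropy solution $u^0$ of \eqref{SCL} with datum $u_0$. More precisely, for all $T>0$ and $p\in[1,\infty)$,
\begin{equation}\label{rate}
\|u^\ell-u^0\|_{L^\infty([0,T],L^p(\R))}\leqslant C_T\,\ell^{\frac1{2p}},
\end{equation}
where $C_T$ depends only on $T$, $c$, $C$, $M$ and $\|u_0'\|_{L^1}$.
\end{thm}

\begin{rem}
These statements contain the existence and convergence theorems of \cite{G}. There, $f\in C^4$, the exponent in \eqref{TV} is $2C/c$, and the convergence is local in space. Theorem \ref{thm:0} does not depend on how $u^\ell$ is constructed, so it covers the solutions of \cite{G}, of \cite{GH} and of Theorem \ref{thm:ex}. We do not address the uniqueness of $u^\ell$, nor the limit $\ell\to\infty$, which is the subject of a separate theorem in \cite{G}.
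\end{rem}

\section{The system along the characteristics}\label{sec:fp}

If $v$ solves \eqref{rB} with $\ell=1$ and the datum $u_0(\ell\,\cdot)$, then $v(t/\ell,x/\ell)$ solves \eqref{rB} with the datum $u_0$. This scaling preserves all the conclusions of Theorem \ref{thm:ex}, so we take $\ell=1$ in Sections \ref{sec:fp} and \ref{sec:ex}.

Choose $R\geqslant1$ such that $\|u_0\|_{H^1}^2=\int(u_0^2+u_0'^2)\ud x\leqslant R^2$. Then $|u_0|\leqslant R$. Let $q_0$ be a finite Borel representative of $u_0'$, and set
\[
\Lambda\eqdef\half\max_{|v|\leqslant2R}f''(v),\qquad T_0\eqdef\frac1{18\Lambda R^2}.
\]
Let $\mathscr X$ be the set of pairs $(U,\Pi)$ of continuous functions of $(t,\xi)\in[0,T_0]\times\R$, with $\Pi$ Lipschitz in $t$, such that
\[
|U|\leqslant2R,\qquad\Pi(0,\cdot)=0,\qquad0\leqslant\Pi_t\leqslant1/T_0,\qquad\|\Pi(T_0,\cdot)\|_{L^2}\leqslant1.
\]
This set is non-empty, convex, and closed under locally uniform convergence. The function $\Pi$ stands for the time integral of $P$ along a characteristic.

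Given $(U,\Pi)\in\mathscr X$, put $g\eqdef\half f''(U)\in[c/2,\Lambda]$. For each $\xi$, the problem
\begin{equation}\label{ab}
a_t=g\,b,\qquad b_t=-\Pi_t\,a_+,\qquad a(0,\xi)=1,\quad b(0,\xi)=q_0(\xi)
\end{equation}
has a unique Lipschitz solution on $[0,T_0]$. It is a Borel function of $(t,\xi)$, being the limit of the Picard iterates. We define
\[
m\eqdef g\,b^2\,\one_{\{a>0\}}.
\]

\begin{lem}\label{lem:ab}
For each $\xi$, the function $b(\cdot,\xi)$ is non-increasing. The function $a(\cdot,\xi)$ has at most one zero, and it is negative after that zero. Moreover, for all $t\in[0,T_0]$,
\begin{gather}
a_+\leqslant1+|q_0|,\qquad|b|\leqslant2\,(1+|q_0|),\label{point}\\
\|b\|_{L^2}\leqslant3R,\qquad\|a-1\|_{L^2}\leqslant\half,\qquad\|m\|_{L^1}\leqslant\frac1{2T_0}.\label{norms}
\end{gather}
\end{lem}

\begin{proof}
Clearly $b_t\leqslant0$. If $\tau$ is the first zero of $a$, then $\int_0^\tau gb\ud t=-1$. Hence $b<0$ on $[\tau,T_0]$, and $a$ is strictly decreasing there.

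Since $b\leqslant q_0$ and $\Lambda T_0\leqslant1$, we have $a\leqslant1+|q_0|$. Since $\Pi\leqslant1$, it follows that
\[
|b|\leqslant B\eqdef2|q_0|+\Pi(T_0,\cdot),\qquad|a-1|\leqslant\Lambda T_0B,\qquad m\leqslant\Lambda B^2.
\]
It remains to note that $\|B\|_{L^2}\leqslant2R+1\leqslant3R$.
\end{proof}

Next, we write the non-local terms in the variable $\xi$. Let
\[
Y(t,\xi)\eqdef\int_0^\xi a_+^2\ud\eta,\qquad k(t,\xi,\eta)\eqdef\half\,e^{-|Y(t,\xi)-Y(t,\eta)|},
\]
\[
\cP(t,\xi)\eqdef\int_\R k\,m(t,\eta)\ud\eta,\qquad
\cQ(t,\xi)\eqdef\int_\R\sgn(\eta-\xi)\,k\,m(t,\eta)\ud\eta.
\]
The inequalities $a_+^2\geqslant2a-1\geqslant\half-2(a-1)^2$ and \eqref{norms} give $|Y(t,\xi)-Y(t,\eta)|\geqslant\half|\xi-\eta|-\half$. Thus
\begin{equation}\label{kernel}
k(t,\xi,\eta)\leqslant e^{-|\xi-\eta|/2}.
\end{equation}
By Young's inequality and \eqref{norms}, for all $t$,
\begin{equation}\label{PQ}
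|\cQ|\leqslant\cP\leqslant1/T_0,\qquad\|\cP\|_{L^2}\leqslant\sqrt2\,\|m\|_{L^1}\leqslant1/T_0.
\end{equation}
Finally, $\cP\pm\cQ$ equal $e^{Y}\int_\xi^\infty e^{-Y}m\ud\eta$ and $e^{-Y}\int_{-\infty}^\xi e^{Y}m\ud\eta$, respectively. So $\cP$ and $\cQ$ are locally absolutely continuous in $\xi$, with
\begin{equation}\label{PQxi}
\cP_\xi=a_+^2\,\cQ,\qquad\cQ_\xi=a_+^2\,\cP-m.
\end{equation}

\begin{lem}\label{lem:fp}
The following map has a fixed point in $\mathscr X$:
\[
\Phi(U,\Pi)\eqdef\left(u_0-\int_0^t\cQ\ud s,\ \int_0^t\cP\ud s\right).
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} The components of $\Phi(U,\Pi)$ are $1/T_0$-Lipschitz in $t$. By \eqref{point}, \eqref{PQ} and \eqref{PQxi}, their $\xi$-derivatives are bounded by a fixed multiple of $(1+|q_0|)^2\in L^1_{loc}$. Hence $\Phi(\mathscr X)$ is equicontinuous. It is contained in $\mathscr X$ by \eqref{PQ}, and it is relatively compact by the Arzel\`a--Ascoli theorem.

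\textbf{Step 2.} To prove that $\Phi$ is continuous, let $(U_n,\Pi_n)\to(U,\Pi)$ in $\mathscr X$, and fix $\xi$. As functions of $t$, $g_n\to g$ uniformly, $\partial_t\Pi_n\rightharpoonup\partial_t\Pi$ weakly-$*$ in $L^\infty$, and $(a_n,b_n)$ is equi-Lipschitz. Any uniform limit of a subsequence of $(a_n,b_n)$ therefore solves \eqref{ab}. By uniqueness, $(a_n,b_n)\to(a,b)$ at every point $(t,\xi)$.

It follows from \eqref{point} that $k_n\to k$ everywhere. Also, $m_n\to m$ outside the set $\{a=0\}$, which is negligible by Lemma \ref{lem:ab}. By \eqref{point} and \eqref{kernel},
\[
k_n\,m_n(t,\eta)\leqslant4\Lambda\,e^{-|\xi-\eta|/2}\,(1+|q_0(\eta)|)^2,
\]
and the right-hand side is integrable in $(t,\eta)\in[0,T_0]\times\R$. By dominated convergence, $\Phi(U_n,\Pi_n)\to\Phi(U,\Pi)$ pointwise. By Step 1, the convergence is locally uniform. We conclude with Lemma \ref{lem:Schauder}.
\end{proof}

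\section{Global dissipative solutions}\label{sec:ex}

Let $(U,\Pi)$ be given by Lemma \ref{lem:fp}. For every $\xi$ and almost every $t$, we have
\begin{equation}\label{sys}
U_t=-\cQ,\qquad a_t=\half f''(U)\,b,\qquad b_t=-\cP a_+.
\end{equation}
We define the characteristics by $y(t,\xi)\eqdef\xi+\int_0^tf'(U)\ud s$.

\begin{lem}\label{lem:u}
The formula $u(t,y(t,\xi))=U(t,\xi)$ defines a continuous function on $[0,T_0]\times\R$. It satisfies $u(0,\cdot)=u_0$ and $\sup_t\|u(t)\|_{H^1}\leqslant6R$. For every $t$ and every Borel function $H$ such that $H(x,u,u_x)$ is non-negative or integrable,
\begin{equation}\label{cov}
\int_\R H(x,u,u_x)\ud x=\int_{\{a>0\}}H(y,U,b/a)\,a^2\ud\xi.
\end{equation}
Moreover, $\cP=P(t,y)$ and $\cQ=P_x(t,y)$, where $P$ is defined from $u$ by \eqref{rB}.
\end{lem}

\begin{proof}
From \eqref{sys} and \eqref{PQxi},
\begin{equation}\label{dt}
(a_+b)_t=m-a_+^2\cP=-\cQ_\xi,\qquad(a_+^2)_t=f''(U)\,a_+b.
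\end{equation}
Integrating these identities in time, one after the other, we find that $U$ and $y$ are locally absolutely continuous in $\xi$ for every $t$, with
\begin{equation}\label{dxi}
U_\xi=a_+b,\qquad y_\xi=a_+^2.
\end{equation}
Thus $y(t,\cdot)$ is non-decreasing, and it is onto because $y-\xi$ is bounded. On an interval where $y(t,\cdot)$ is constant, $a_+=0$ a.e., so $U(t,\cdot)$ is constant too. Hence $u$ is well defined. If $t_n\to t$ and $y(t_n,\xi_n)\to x$, then $(\xi_n)$ is bounded and its accumulation points satisfy $y(t,\xi)=x$. This shows that $u$ is continuous.

Fix $t$. By Lemma \ref{lem:cov}, $\|u\|_{L^2}=\|Ua_+\|_{L^2}\leqslant\|U\|_{L^2}+2R\|a-1\|_{L^2}\leqslant3R$, since $\|U\|_{L^2}\leqslant R+1$ by \eqref{PQ}. For $\varphi\in C_c^\infty(\R)$,
\[
\left|\int u\,\varphi'\ud x\right|=\left|\int U\,[\varphi(y)]_\xi\ud\xi\right|
=\left|\int b\,a_+\varphi(y)\ud\xi\right|\leqslant3R\,\|\varphi\|_{L^2},
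\]
so $\|u_x\|_{L^2}\leqslant3R$. Lemma \ref{lem:cov} now gives $U_\xi=u_x(t,y)\,y_\xi$. By \eqref{dxi}, this means that $u_x(t,y)=b/a$ a.e. on $\{a>0\}$, and \eqref{cov} follows.

Finally, $y-Y$ does not depend on $\xi$, so $k=\mathfrak G(y(t,\xi)-y(t,\eta))$. Also, $\sgn(\eta-\xi)=\sgn(y(t,\eta)-y(t,\xi))$ for a.e. $\eta$ such that $a(t,\eta)>0$. Applying \eqref{cov} to the convolutions that define $P$ and $P_x$, we obtain $\cP$ and $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In Steps 1 and 2, $\varphi\in C_c^\infty([0,T_0]\times\R)$ and $0\leqslant t_1\leqslant t_2\leqslant T_0$. The time derivative of $\varphi(t,y)$ is $(\varphi_t+f'(u)\varphi_x)(t,y)$, and \eqref{point} justifies the use of Fubini's theorem.

\textbf{Step 1. The equation.} We differentiate $Ua_+^2\,\varphi(t,y)$ in time with \eqref{sys} and \eqref{dt}, integrate, and use \eqref{cov}. This gives
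\begin{align*}
\left[\int u\varphi\ud x\right]_{t_1}^{t_2}
&=\int_{t_1}^{t_2}\!\!\int\left[u\left(\varphi_t+f'(u)\varphi_x\right)+\left(uf''(u)u_x-P_x\right)\varphi\right]\mathrm{d}x\ud t\\
&=\int_{t_1}^{t_2}\!\!\int\left[u\varphi_t-\left(f(u)_x+P_x\right)\varphi\right]\mathrm{d}x\ud t.
\end{align*}
By Lemma \ref{lem:u} and \eqref{Pfacts}, $f(u)_x+P_x$ is bounded in $L^2$ by a constant depending only on $R$ and $f$. Hence $u\in\mathrm{Lip}([0,T_0],L^2)$ and \eqref{rB} holds.

\textbf{Step 2. The energy.} Let $e\eqdef\half U^2a_+^2+\half b^2\one_{\{a>0\}}$. For fixed $\xi$, this function is Lipschitz in time, except for one downward jump if $a$ vanishes. Away from the jump, \eqref{sys}, \eqref{dxi} and \eqref{PQxi} give
\[
e_t=\half U^2f''(U)\,a_+b-U\cQ\,a_+^2-\cP a_+b=\left[\half U^2f'(U)-K(U)-U\cP\right]_\xi.
\]
Let $\varphi\geqslant0$. We treat $e\,\varphi(t,y)$ as in Step 1, drop the jump, and integrate by parts in $\xi$. With $E\eqdef\half(u^2+u_x^2)$, the result is
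\begin{equation}\label{EneInt}
\left[\int E\varphi\ud x\right]_{t_1}^{t_2}\leqslant\int_{t_1}^{t_2}\!\!\int\left[E\varphi_t+\left(K(u)+\half f'(u)u_x^2+uP\right)\varphi_x\right]\mathrm{d}x\ud t,
\end{equation}
which implies \eqref{Ene}. The flux in \eqref{EneInt} is bounded in $L^1(\R)$. Letting $\varphi$ tend to $1$, we see that $\|u(t)\|_{H^1}$ is non-increasing. Since $u$ is weakly continuous in $H^1$, it is then right continuous in $H^1$.

\textbf{Step 3. The Oleinik inequality.} As long as $a>0$, the ratio $r=b/a$ satisfies $r_t=-gr^2-\cP\leqslant-\frac c2r^2$. If $r(t)>0$, then $r>0$ on $[0,t]$ and $1/r(t)\geqslant1/q_0+ct/2$. By \eqref{cov}, the inequality \eqref{Ol} holds for every $t\in(0,T_0]$ and a.e. $x$.

\textbf{Step 4. Higher integrability.} We have $|b|\leqslant\frac2c|a_t|$, and $a_t$ has the sign of the non-increasing function $b$. So $a(\cdot,\xi)$ has at most two intervals of monotonicity. By \eqref{point},
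\[
\int_{\{t\,:\,a>0\}}|b|^{2+\alpha}a^{-\alpha}\ud t
\leqslant\frac8c\,(1+|q_0|)^{1+\alpha}\int_{\{t\,:\,a>0\}}|a_t|\,a^{-\alpha}\ud t
\leqslant\frac{16\,(1+|q_0|)^2}{c\,(1-\alpha)}.
\]
The right-hand side is locally integrable in $\xi$, and $y-\xi$ is bounded. Hence \eqref{cov} gives $u_x\in L^{2+\alpha}_{loc}([0,T_0]\times\R)$. The same is true of $u_t=-f'(u)u_x-P_x$, because $P_x$ is bounded.

\textbf{Step 5. Continuation.} By Step 2, $\|u(T_0)\|_{H^1}\leqslant R$. We can therefore restart from $u(T_0)$ with the same time step, and repeat this indefinitely. The integral relations of Steps 1 and 2 add up over consecutive intervals. Restarting with $1/M$ replaced by $cT_0/2+1/M$ extends \eqref{Ol} to all times. The remaining bound \eqref{TV} holds for any weak solution satisfying \eqref{Ol}, as Lemma \ref{lem:TV} below shows.
\end{proof}

\section{The limiting case \texorpdfstring{$\ell\to0$}{of small l}}\label{sec:zero}

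This section is independent of the previous two. We assume that $f$ and $u_0$ are as in Theorem \ref{thm:0}. We fix cut-off functions $\varphi_n\in C_c^\infty(\R)$ such that $0\leqslant\varphi_n\uparrow1$ and $\|\varphi_n'\|_{L^2}\to0$; the dilations of a standard bump function will do.

\subsection{Uniform estimates}

Let $\ell>0$, let $u$ be a weak solution satisfying \eqref{Ol}, and let $q\eqdef u_x$. For $\kappa\geqslant0$, we define
\[
S_\kappa(q)\eqdef\max(q,-\kappa),\qquad
F_\kappa(q)\eqdef\half q^2\,\one_{\{q>-\kappa\}}+\kappa\,|q|\,\one_{\{q\leqslant-\kappa\}}.
\]

\begin{lem}\label{lem:trunc}
For every $t\geqslant0$, we have $q(t)\in L^1(\R)$ and $\int q(t)\ud x=0$. For every $\kappa\geqslant0$,
\begin{equation}\label{trunc}
\left[\int_\R S_\kappa(q)\ud x\right]_0^t+\int_0^t\!\!\int_{\{q>-\kappa\}}P\ud x\ud s=\int_0^t\!\!\int_\R f''(u)\,F_\kappa(q)\ud x\ud s.
\end{equation}
\end{lem}

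\begin{proof}
Let $D_hv\eqdef(v(\cdot+h)-v)/h$ and $q_h\eqdef D_hu$, which belongs to $H^1((0,t)\times\R)$. Applying $D_h$ to \eqref{rB} gives
\[
(q_h)_t+f'(u)\,(q_h)_x=\rho_h\eqdef-q(\cdot+h)\,D_h[f'(u)]-\ell^2D_hP_x.
\]
At each time, as $h\to0$, we have $q_h\to q$ in $L^2$ and, by \eqref{Pfacts},
\[
\rho_h\to-f''(u)\,q^2-\ell^2P_{xx}=-\half f''(u)\,q^2-P\qquad\text{in }L^1.
\]
The corresponding norms are bounded uniformly in $h$ and in time. Let $S\in C^1(\R)$ satisfy $S(0)=0$ and $0\leqslant S'\leqslant1$. We multiply by $S'(q_h)\varphi_n$, integrate, and let $h\to0$ to get
\[
\left[\int\varphi_nS(q)\ud x\right]_0^t=\int_0^t\!\!\int\Big\{\varphi_n'f'(u)S(q)+\varphi_n\Big[f''(u)\left(qS(q)-\half q^2S'(q)\right)-PS'(q)\Big]\Big\}\ud x\ud s.
\]
Let $S'$ tend pointwise to $\one_{(-\kappa,\infty)}$. By dominated convergence, the identity remains true with $S_\kappa(q)$, $\one_{\{q>-\kappa\}}$ and $F_\kappa(q)$ in place of $S(q)$, $S'(q)$ and $qS(q)-\half q^2S'(q)$.

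Now let $n\to\infty$. The term with $\varphi_n'$ disappears because $|S_\kappa(q)|\leqslant|q|$. The other terms on the right converge, because $P$ and $F_\kappa(q)\leqslant q^2$ are integrable. For $\kappa=0$, monotone convergence shows that $q_+(t)\in L^1$. As $u(t)$ vanishes at $\pm\infty$, the negative part of $q(t)$ has the same integral as $q_+(t)$. So $q(t)\in L^1$, and \eqref{trunc} follows for every $\kappa$.
\end{proof}

We use \eqref{trunc} twice: with $\kappa=0$, and then with $\kappa$ of order $1/\ell$.

\begin{lem}\label{lem:TV}
The solution $u$ satisfies \eqref{TV}.
\end{lem}

\begin{proof}
Since $\|q\|_{L^1}=2\int q_+\ud x$ and $P\geqslant0$, the case $\kappa=0$ of \eqref{trunc} and \eqref{Ol} give
\[
\|q(t)\|_{L^1}\leqslant\|u_0'\|_{L^1}+C\int_0^t\!\!\int_\R q_+^2\ud x\ud s
\leqslant\|u_0'\|_{L^1}+\int_0^t\frac{C/2}{cs/2+1/M}\,\|q(s)\|_{L^1}\ud s.
\]
Gronwall's lemma gives the second inequality in \eqref{TV}. The first one holds because $u(t)$ vanishes at infinity.
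\end{proof}

From now on, we fix $T>0$ and set $V\eqdef1+\|u_0'\|_{L^1}(1+cMT/2)^{C/c}$. Thus $\|u\|_{L^\infty}\leqslant\|q\|_{L^1}\leqslant V$ on $[0,T]$.

\begin{lem}\label{lem:P}
We have
\begin{equation}\label{key}
\int_0^T\!\!\int_\R\ell^2P\ud x\ud t\leqslant2CV^2T\,\ell+2V(1+CMT)\,\ell^2.
\end{equation}
\end{lem}

\begin{proof}
Take $\kappa=V/\ell$. At each time, the set $\{q\leqslant-\kappa\}$ has measure at most $V/\kappa=\ell$. By \eqref{Pfacts},
\[
\int_{\{q\leqslant-\kappa\}}P\ud x\leqslant\half\int_\R P\ud x,\qquad\text{that is,}\qquad
\int_\R P\ud x\leqslant2\int_{\{q>-\kappa\}}P\ud x.
\]
Since $q\leqslant M$, we have $F_\kappa(q)\leqslant(\kappa+M)|q|$. Also, $0=\int q\ud x\leqslant\int S_\kappa(q)\ud x\leqslant V$. Therefore \eqref{trunc} yields
\[
\int_0^T\!\!\int_\R P\ud x\ud t\leqslant2V+2C\,(V/\ell+M)\,VT.\qedhere
\]
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:0}]
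The constants $C_T$ below depend only on $T$, $C$, $M$ and $V$. Let $0<\tilde\ell\leqslant\ell\leqslant1$, and denote the two corresponding solutions by $(\tilde u,\tilde P)$ and $(u,P)$. The function
\[
w\eqdef\int_0^t\left[f(\tilde u)-f(u)+\tilde\ell^2\tilde P-\ell^2P\right]\mathrm{d}s
\]
is Lipschitz on $[0,T]\times\R$ and belongs to $L^\infty([0,T],L^2)$. By \eqref{rB}, $w_x=u-\tilde u$. Hence
\[
w_t+A\,w_x=\tilde\ell^2\tilde P-\ell^2P,\qquad A\eqdef\int_0^1f'\big(\theta u+(1-\theta)\tilde u\big)\ud\theta.
\]
The coefficient $A$ is bounded, and $A_x\leqslant CM$ by \eqref{Ol}. Consequently,
\[
|w|_t+\left[A\,|w|\right]_x\leqslant CM\,|w|+\tilde\ell^2\tilde P+\ell^2P.
\]
We test this inequality with $\varphi_n$, apply \eqref{key} and Gronwall's lemma, and let $n\to\infty$. This gives $\|w(t)\|_{L^1}\leqslant C_T\,\ell$ on $[0,T]$. Since $\|w_{xx}\|_{L^1}\leqslant2V$, the choice $h=\sqrt\ell$ leads to
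\[
\|u-\tilde u\|_{L^1}\leqslant\|D_hw\|_{L^1}+\|w_x-D_hw\|_{L^1}
\leqslant\frac2h\,\|w\|_{L^1}+h\,\|w_{xx}\|_{L^1}\leqslant C_T\sqrt\ell.
\]

By the Cauchy criterion, there is a function $u^0$ on $[0,\infty)\times\R$ such that, for each $T$, $|u^0|\leqslant V$ on $[0,T]\times\R$ and \eqref{rate} holds with $p=1$. Interpolation with the $L^\infty$ bound gives \eqref{rate} for all $p$. By \eqref{key}, we can pass to the limit in the weak form of \eqref{rB}, so $u^0$ is a distributional solution of \eqref{SCL} with datum $u_0$. By \eqref{Ol}, it satisfies $u^0(t,x+z)-u^0(t,x)\leqslant2z/(ct)$ for $z>0$. Lemma \ref{lem:Oleinik} identifies $u^0$ with the entropy solution.
\end{proof}

\appendix
\section{Classical results}\label{app}

The first statement is the Schauder--Tychonoff theorem.

\begin{lem}[\cite{GD}]\label{lem:Schauder}
Let $\mathscr X$ be a non-empty closed convex subset of a Fr\'echet space. A continuous map $\Phi:\mathscr X\to\mathscr X$ with relatively compact range has a fixed point.
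\end{lem}

The second is the monotone change of variables. It expresses that $y$ pushes the measure $y'\ud\xi$ forward to the Lebesgue measure, which is immediate on intervals.

\begin{lem}\label{lem:cov}
Let $y:\R\to\R$ be non-decreasing, locally absolutely continuous and onto. Then $\int h\ud x=\int h(y)\,y'\ud\xi$ for every Borel function $h$ that is non-negative or integrable. In particular, if $v\in H^1_{loc}(\R)$, then $v\circ y$ is locally absolutely continuous, with derivative $v'(y)\,y'$.
\end{lem}

The last is Oleinik's uniqueness theorem.

\begin{lem}[{\cite{O}, \cite[Chapter 16]{S}}]\label{lem:Oleinik}
Let $f\in C^2(\R)$ with $f''>0$, and let $u_0\in L^\infty(\R)$. Let $v\in L^\infty((0,T)\times\R)$ be a distributional solution of \eqref{SCL} with datum $u_0$. Assume that, for some constant $L$ and every $z>0$, $v(t,x+z)-v(t,x)\leqslant Lz/t$ a.e. Then $v$ coincides on $(0,T)\times\R$ with the unique entropy solution.
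\end{lem}

\begin{thebibliography}{99}

\bibitem{BCa} A. Bressan and A. Constantin. Global conservative solutions of the Camassa--Holm equation. \emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{BCb} A. Bressan and A. Constantin. Global dissipative solutions of the Camassa--Holm equation. \emph{Anal. Appl.} 5 (2007), 1--27.

\bibitem{CD} D. Clamond and D. Dutykh. Non-dispersive conservative regularisation of nonlinear shallow water (and isentropic Euler equations). \emph{Commun. Nonlinear Sci. Numer. Simul.} 55 (2018), 237--247.

\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{GD} A. Granas and J. Dugundji. \emph{Fixed Point Theory}. Springer, 2003.

\bibitem{G} B. Guelmame. On a Hamiltonian regularization of scalar conservation laws. arXiv:2403.02218 (2024).

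\bibitem{G26} B. Guelmame. On the singular limit of the Camassa--Holm equation. arXiv:2609.08227 (2026).

\bibitem{GH} B. Guelmame and H. Houamed. Convergence rate for a regularized scalar conservation law. arXiv:2403.03794 (2024).

\bibitem{GJCP} B. Guelmame, S. Junca, D. Clamond and R. L. Pego. Global weak solutions of a Hamiltonian regularised Burgers equation. arXiv:2402.15545 (2024).

\bibitem{HR} H. Holden and X. Raynaud. Dissipative solutions for the Camassa--Holm equation. \emph{Discrete Contin. Dyn. Syst.} 24 (2009), 1047--1112.

\bibitem{Lee} J. M. Lee. Global Lagrangian solutions of the Camassa--Holm equation. arXiv:1710.05484 (2017).

\bibitem{Len} J. Lenells. Weak geodesic flow and global solutions of the Hunter--Saxton equation. \emph{Discrete Contin. Dyn. Syst.} 18 (2007), 643--656.

\bibitem{O} O. A. Oleinik. Discontinuous solutions of non-linear differential equations. \emph{Uspekhi Mat. Nauk} 12 (1957), no. 3, 3--73.

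\bibitem{S} J. Smoller. \emph{Shock Waves and Reaction--Diffusion Equations}. Second edition, Springer, 1994.

\bibitem{T} E. Tadmor. Local error estimates for discontinuous solutions of nonlinear hyperbolic equations. \emph{SIAM J. Numer. Anal.} 28 (1991), 891--906.

\bibitem{XZ} Z. Xin and P. Zhang. On the weak solutions to a shallow water equation. \emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.

\end{thebibliography}

\end{document}
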